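# Counterexamples to the quantitative illumination conjecture and to Morgan's conjecture on Steiner trees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Swanepoel conjectured that the illumination and covering parameters of an $n$-dimensional convex body are $O(2^n)$. We disprove both statements with centrally symmetric polytopes whose illumination parameter is at least $2^n(\log n)^{1-o(1)}$, and others whose covering parameter is at least $2^n(\log n)/40$. We also disprove Morgan's 1992 conjecture that a Steiner point of a shortest network in an $n$-dimensional normed space has degree at most $2^n$. Finally, we improve the upper bound on such degrees from $O(2^nn^2\log n)$ to $n2^n$.

## 1. Introduction

All logarithms are to base 2, and $a^+=\max(a,0)$. A convex body $K\subset\mathbb R^n$ is *symmetric* if $K=-K$. It is then the unit ball of a norm $\|\cdot\|_K$.

### Quantitative illumination

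A point $p\notin K$ *illuminates* $u\in\partial K$ if $u+t(u-p)\in\operatorname{int}K$ for some $t>0$. Bezdek [2] defined the *illumination parameter* of a symmetric body by

$$\operatorname{ill}(K)=\inf\Big\{\sum_i\|p_i\|_K:\ \text{every point of }\partial K\text{ is illuminated by some }p_i\Big\}.$$

Swanepoel [12] defined the *covering parameter* by

$$C(K)=\inf\Big\{\sum_i\frac1{1-\lambda_i}:\ K\subset\bigcup_i(t_i+\lambda_iK),\ 0<\lambda_i<1\Big\}.$$

For the cube these equal $2^n$ and $2^{n+1}$. Bezdek proved that the maximum of $\operatorname{ill}(K)$ in the plane is 6. Swanepoel proved, for symmetric $K$, that

$$\operatorname{ill}(K)\le 2C(K)=O(2^nn^2\log n).$$

He suggested that $C(K)=O(2^n)$ for all convex bodies. The weaker assertion $\operatorname{ill}(K)=O(2^n)$ is the *quantitative illumination conjecture*; see [3, Section 4]. To my knowledge, all previous lower bounds for either parameter are of order $2^n$. Recent advances on Hadwiger's conjecture [1, 7] concern the number of lights, with no charge for their distance.

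**Theorem 1.** Neither parameter is $O(2^n)$. More precisely:

**(a)** For every $n\ge2$ there is a symmetric polytope $K\subset\mathbb R^n$ with
$$C(K)\ge \tfrac1{40}\,2^n\log n.$$

**(b)** There is an absolute constant $c$ such that, for every sufficiently large $n$, some symmetric polytope $K\subset\mathbb R^n$ satisfies
$$\operatorname{ill}(K)\ge 2^n\,(\log n)\,2^{-c\sqrt{\log\log n}}.$$

### Steiner trees

A *Steiner minimal tree* for a finite set of terminals in a normed space is a shortest tree with straight edges whose vertex set contains the terminals. Its other vertices are *Steiner points*. Let $s(n)$ be the largest degree of a Steiner point, and $v(n)$ the largest degree of any vertex, over all such trees in all $n$-dimensional normed spaces.

The cube gives $s(n)\ge2^n$. Morgan [9] conjectured that $s(n)\le2^n$, and Cieslik [5] conjectured that $v(n)\le2(2^n-1)$; see [12, Conjectures 1 and 2]. The best previous results that I know of are due to Swanepoel:

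- Morgan's conjecture holds for $n=2$ [11].
- Vertex degrees are at most the illumination parameter of the unit ball, so $s(n)\le v(n)=O(2^nn^2\log n)$ [12].
- For $n\ge 2$, a terminal can have degree $\binom{n+2}{\lfloor (n+2)/2\rfloor}$ [13]. This exceeds $2^n$ only for $n\le6$.

**Theorem 2.** Morgan's conjecture is false: $s(4)\ge17$ and $s(6)\ge66$.

**Theorem 3.** For every $n\ge2$, we have $2^n+2\le v(n)\le n2^n$.

The lower bound in Theorem 3 improves the previous one for every $n\ge7$. These results do not decide Hadwiger's conjecture or Cieslik's conjecture.

### The method

Sun and Vritsiou [10] illuminate unconditional bodies by small perturbations of the standard basis vectors, organised by sign patterns. Their perturbations have a hierarchy of sizes $1\gg\delta\gg\eta\gg\zeta$, each chosen after the preceding ones.

Our lower-bound constructions have a similar hierarchy in the dual space. Our points are indexed by sign patterns, and their supporting functionals include perturbed coordinate functionals with perturbation sizes $\theta_1\gg\theta_2\gg\cdots$.

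The basic block consists of the nearly balanced sign vectors of $\mathbb R^N$, projected onto the hyperplane of coordinate sum zero. Projection saves one dimension and hardly moves the points. A light can serve several points of a block only if it is far away. The hierarchy makes the cost of doing so in one block large enough to pay for all possible savings in earlier blocks. Thus $k$ blocks gain a factor of about $2^k$.

Sections 2–4 prove Theorem 1, and Section 5 proves Theorems 2 and 3. No theorem of [10] is needed.

## 2. Sign patterns at separated scales

Fix $k\ge1$ and powers of two $w_1,\dots,w_k$ with $w_j\ge2^{j+2}$. Put

$$N_j=\frac{w_j^2}{2^{j+1}},\qquad \varepsilon_j=\frac{w_j}{N_j}=\frac{2^{j+1}}{w_j}\le\frac12,$$

$$R_0=1,\qquad R_j=w_1\cdots w_j,\qquad \theta_j=\frac1{2R_{j-1}}.$$

Each $N_j$ is an even integer, and

$$\sum_{j=1}^kN_j\le \tfrac12R_k^2. \tag{1}$$

For a sign vector $\sigma$, let $\ell(\sigma)=\sum_a\sigma_a$ be its *level*. Define

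$$S_j=\{\sigma\in\{-1,1\}^{N_j}:|\ell(\sigma)|<w_j\},\qquad S=S_1\times\dots\times S_k.$$

Every vector in $S_j$ contains both signs. Levels are even, so at most $w_j$ levels occur in $S_j$. By Chebyshev's inequality, the proportion of sign vectors outside $S_j$ is at most $N_j/w_j^2=2^{-j-1}$. Hence

$$|S|\ge\tfrac12\,2^{N_1+\dots+N_k}. \tag{2}$$

Let $E_j=\{x\in\mathbb R^{N_j}:\sum_ax_a=0\}$. For $\sigma\in S_j$ write

$$\bar\sigma=\sigma-\frac{\ell(\sigma)}{N_j}(1,\dots,1)\in E_j.$$

Each coordinate moves by less than $\varepsilon_j$, so $\bar\sigma$ determines $\sigma$.

For $x\in\mathbb R^{N_j}$ and $\tau\ge0$, call $\sigma\in S_j$ **$\tau$-compatible with $x$** if both of the following hold:

1. $x_a-x_b\ge2$ whenever $\sigma_a=1$ and $\sigma_b=-1$.
2. $\sigma_ax_a\ge1-\tau$ for every $a$.

**Lemma 4.** At most $\min(w_j,1+\tau)$ vectors of $S_j$ are $\tau$-compatible with a given $x$.

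*Proof.* For a compatible $\sigma$, put
$$\alpha=\max_{\sigma_b=-1}x_b,\qquad \beta=\min_{\sigma_a=1}x_a.$$
By condition 1, $(\alpha,\beta)$ is a gap of length at least 2 between consecutive values of the coordinates of $x$. This gap determines $\sigma$. Distinct compatible vectors therefore have disjoint gaps and different numbers of positive coordinates. In particular they have different levels, which gives the bound $w_j$.

By condition 2, $\beta\ge1-\tau$ and $\alpha\le\tau-1$. The intersection of $(\alpha,\beta)$ with $(-1-\tau,1+\tau)$ thus has length

$$\min\{\beta-\alpha,\ \beta+1+\tau,\ 1+\tau-\alpha,\ 2+2\tau\}\ge2.$$

An interval of length $2+2\tau$ contains at most $1+\tau$ disjoint intervals of length at least 2. ∎

**Lemma 5.** Let $\Lambda\ge1$, and let $x^j\in\mathbb R^{N_j}$ for $1\le j\le k$. There are at most $\Lambda$ tuples $(\sigma^1,\dots,\sigma^k)\in S$ in which every $\sigma^j$ is $(\theta_j\Lambda)$-compatible with $x^j$.

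*Proof.* Let $m_j$ be the number of compatible vectors in block $j$. If every $m_j\le1$, the claim is clear. Otherwise let $j$ be the largest index with $m_j\ge2$. Lemma 4 gives $\theta_j\Lambda\ge1$, and hence $m_j\le2\theta_j\Lambda$. Using $m_i\le w_i$ for $i<j$, we obtain

$$m_1\cdots m_k\le R_{j-1}\cdot2\theta_j\Lambda=\Lambda.\qquad ∎$$

## 3. The covering parameter

*Proof of Theorem 1(a).* If $n<2^{20}$, the cube suffices. Otherwise let $k\ge1$ be the largest integer with $10\cdot2^k\le\log n$. Choose recursively

$$w_j=2^{j+3}R_{j-1}.$$

Then $2\varepsilon_j=\theta_j$. Also $\log R_j=2\log R_{j-1}+j+3$, so $\log R_j=5\cdot2^j-j-5$. By (1),
$$\sum_jN_j\le2^{10\cdot2^k}\le n.$$

Put $m=n-\sum_j(N_j-1)$ and define

$$K_j=\{x\in E_j:\ x_a-x_b\le2\text{ and }|x_a|\le1+\varepsilon_j\text{ for all }a,b\},$$

$$K=K_1\times\dots\times K_k\times[-1,1]^m.$$

This is a symmetric $n$-dimensional polytope. It contains

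$$U=\{(\bar\sigma^1,\dots,\bar\sigma^k,\zeta):\ (\sigma^1,\dots,\sigma^k)\in S,\ \zeta\in\{-1,1\}^m\},$$

and (2) gives $|U|\ge2^{n+k-1}$.

Consider a homothet $t+\lambda K$ with $0<\lambda<1$. Put $\Lambda=1/(1-\lambda)$, and write $\Lambda t=(x^1,\dots,x^k,z)$. Suppose that the homothet contains $(\bar\sigma^1,\dots,\bar\sigma^k,\zeta)\in U$.

If $\sigma^j_a=1$ and $\sigma^j_b=-1$, then $2-(t^j_a-t^j_b)\le2\lambda$. Therefore $x^j_a-x^j_b\ge2$. Moreover, for every $a$,

$$\sigma^j_at^j_a\ge(1-\varepsilon_j)-\lambda(1+\varepsilon_j)\ge(1-\lambda)-\theta_j,$$

so $\sigma_a^jx_a^j\ge1-\theta_j\Lambda$. Thus $\sigma^j$ is $(\theta_j\Lambda)$-compatible with $x^j$. Finally, $\zeta_iz_i\ge1$ for every $i$, so $z$ determines $\zeta$.

By Lemma 5, the homothet contains at most $1/(1-\lambda)$ points of $U$. Summing over any covering of $K$ gives

$$C(K)\ge|U|\ge2^{n+k-1}>\tfrac1{40}\,2^n\log n,$$

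where the last inequality follows from the maximality of $k$. ∎

## 4. The illumination parameter

In Section 3 it was enough that the coordinate functionals nearly attain their maxima at the points of $U$. Illumination depends on functionals that attain their maxima exactly.

We obtain these by adding a few dimensions that record the levels, and tilting the coordinate functionals into those dimensions. Each added dimension costs a factor of 2. The separation of scales allows all blocks to share the same added dimensions.

**Proposition 6.** Let $r\ge16$ and $k\ge1$ be integers, and put $\rho=2r/(r-2)$. If $\log n\ge6r\rho^k$, there is a symmetric polytope $K\subset\mathbb R^n$ with
$$\operatorname{ill}(K)\ge2^{n+k-r-2}.$$

*Proof.*

**Step 1: the scales.** Define

$$b_0=0,\qquad b_j=\lceil\rho b_{j-1}\rceil+j,\qquad q_j=2^{b_j-b_{j-1}},\qquad w_j=q_j^r.$$

Then $w_j\ge2^{rj}\ge2^{j+2}$, so Section 2 applies, with $R_j=2^{rb_j}$. Set

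$$B_j=\prod_{i\le j}2q_i=2^{j+b_j},\qquad \delta_j=\frac1{8rB_j^2}.$$

Substituting the definitions gives

$$\log\frac{\theta_j\delta_j}{2\varepsilon_j}=(r-2)b_j-2rb_{j-1}-3j-6-\log r\ge(r-5)j-6-\log r\ge0.$$

Consequently,

$$2\varepsilon_j\le\theta_j\delta_j\le\theta_j. \tag{3}$$

Since $\rho>2$ and $b_j\le\rho b_{j-1}+j+1$, we also have

$$b_k\le\rho^k\sum_{j\ge1}(j+1)2^{-j}=3\rho^k.$$

Put $n_0=\sum_j(N_j-1)+r+1$. By (1) and $R_k\ge2^r$,

$$n_0\le R_k^2\le2^{6r\rho^k}\le n.$$

Let $m=n-n_0$.

**Step 2: recording the levels on a sphere.** We assign to each $\sigma=(\sigma^1,\dots,\sigma^k)\in S$ a Euclidean unit vector $h(\sigma)\in\mathbb R^{r+1}$ such that, for all $\sigma,\omega\in S$,

$$0\le\langle h(\sigma),h(\omega)\rangle\le1, \tag{4}$$

$$\ell(\sigma^j)\ne\ell(\omega^j)\quad\Longrightarrow\quad\langle h(\sigma),h(\omega)\rangle\le1-\delta_j. \tag{5}$$

At most $q_j^r$ levels occur in $S_j$. Choose an injection $d_j$ from these levels into $\{0,\dots,q_j-1\}^r$, and put

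$$\xi(\sigma)=\sum_{j=1}^k\frac{d_j(\ell(\sigma^j))}{B_j}\in\mathbb R^r.$$

For $0\le i\le k$,

$$\sum_{j>i}\frac{q_j-1}{B_j}\le\frac12\sum_{j>i}\Big(\frac1{B_{j-1}}-\frac1{B_j}\Big)\le\frac1{2B_i}. \tag{6}$$

Taking $i=0$ shows that $\xi(\sigma)\in[0,\frac12]^r$. Define

$$h(\sigma)=\Big(\frac{\xi(\sigma)}{\sqrt r},\ \sqrt{1-\frac{\|\xi(\sigma)\|_2^2}{r}}\Big).$$

This is a unit vector with nonnegative coordinates, which proves (4).

Suppose that $\ell(\sigma^j)\ne\ell(\omega^j)$, and let $i\le j$ be the first block in which the levels differ. In some coordinate, the $i$th terms of $\xi(\sigma)$ and $\xi(\omega)$ differ by at least $1/B_i$. By (6), the later terms cancel at most $1/(2B_i)$. Hence $\|\xi(\sigma)-\xi(\omega)\|_2\ge1/(2B_j)$, and

$$1-\langle h(\sigma),h(\omega)\rangle=\tfrac12\|h(\sigma)-h(\omega)\|_2^2\ge\frac1{8rB_j^2}.$$

This proves (5).

**Step 3: the points and their supporting functionals.** Work in the $n$-dimensional space

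$$E_1\times\dots\times E_k\times\mathbb R^{r+1}\times\mathbb R^m,$$

whose points we write as $(x^1,\dots,x^k,y,z)$. Let $U$ consist of the points

$$u(\sigma,\zeta)=(\bar\sigma^1,\dots,\bar\sigma^k,h(\sigma),\zeta),\qquad\sigma\in S,\quad\zeta\in\{-1,1\}^m.$$

By (2), $|U|\ge2^{n+k-r-2}$. Let $\mathcal G$ consist of all linear functionals of the three forms

$$\frac{x^j_a-x^j_b}{2},\qquad \pm z_i,\qquad g_{\sigma,j,a}=\frac{\sigma^j_ax^j_a+\theta_j\langle h(\sigma),y\rangle}{c_{\sigma,j,a}},$$

where

$$c_{\sigma,j,a}=1-\frac{\sigma^j_a\,\ell(\sigma^j)}{N_j}+\theta_j\ \ge\ 1+\varepsilon_j.$$

The inequality follows from (3). The normalisation ensures that $g_{\sigma,j,a}(u(\sigma,\zeta))=1$.

We claim that $|f|\le1$ on $U$ for every $f\in\mathcal G$. This is clear for the first two forms. For the third, write $e=\sigma_a^j$. The numerator of $g_{\sigma,j,a}$ at $u(\omega,\zeta')$ is

$$Q=e\,\omega^j_a-\frac{e\,\ell(\omega^j)}{N_j}+\theta_j\langle h(\sigma),h(\omega)\rangle.$$

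By (4), $Q\ge-1-\varepsilon_j\ge-c_{\sigma,j,a}$. If $\ell(\omega^j)=\ell(\sigma^j)$, then (4) also gives $Q\le c_{\sigma,j,a}$. If the levels differ, (5) and (3) give

$$Q\le1-\frac{e\,\ell(\sigma^j)}{N_j}+2\varepsilon_j+\theta_j(1-\delta_j)\le c_{\sigma,j,a}.$$

This proves the claim.

The symmetric convex set

$$L=\{(x^1,\dots,x^k,y,z):\ \|y\|_2\le1,\ |f|\le1\text{ for all }f\in\mathcal G\}$$

therefore contains $U$. It also contains a neighbourhood of the origin. Let $K$ be the convex hull of $U$, $-U$ and a small $n$-dimensional cube in $L$ centred at the origin. Then $K$ is a symmetric $n$-dimensional polytope with $U\subset K\subset L$. At each point of $U$ some functional in $\mathcal G$ equals 1, so $U\subset\partial K$.

**Step 4: the cost of a light.** Let $p=(x^1,\dots,x^k,y,z)\notin K$, and put $\Lambda=\|p\|_K>1$. Since $K\subset L$, we have $\|y\|_2\le\Lambda$.

Suppose that $p$ illuminates $u=u(\sigma,\zeta)$. If $f\in\mathcal G$ and $f(u)=1$, then $f(u+t(u-p))<1$ for some $t>0$, so $f(p)>1$. Applying this to the three forms of functional gives:

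- $x^j_a-x^j_b>2$ whenever $\sigma^j_a=1$ and $\sigma^j_b=-1$;
- $\zeta_iz_i>1$ for every $i$;
- $\sigma^j_ax^j_a>c_{\sigma,j,a}-\theta_j\langle h(\sigma),y\rangle\ge1-\theta_j\Lambda$ for all $j$ and $a$.

Thus $p$ determines $\zeta$, and every $\sigma^j$ is $(\theta_j\Lambda)$-compatible with $x^j$. By Lemma 5, $p$ illuminates at most $\|p\|_K$ points of $U$. Summing over any illuminating set gives $\operatorname{ill}(K)\ge|U|$. ∎

*Proof of Theorem 1(b).* Let $T=\log\log n$ be large. Choose

$$r=\lceil\sqrt T\rceil,\qquad k=\Big\lfloor\frac{T-\log(6r)}{\log\rho}\Big\rfloor.$$

Then $6r\rho^k\le\log n$. Since $\log\rho=1+O(1/r)$, we have $k-r-2=T-O(\sqrt T)$. Proposition 6 gives the result. ∎

## 5. Degrees in Steiner minimal trees

For a unit vector $u$ in a normed space, define the *depth* of $x$ at $u$ by

$$\varphi_u(x)=\min\{f(x):\ \|f\|_*=f(u)=1\}.$$

A point $p$ illuminates $u$ exactly when $\varphi_u(p)>1$. The standard formula for the one-sided derivative of a norm says that, for $a>0$,

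$$\|au-tx\|=a-t\varphi_u(x)+o(t)\qquad(t\downarrow0). \tag{7}$$

Depth therefore also measures how fast an edge shortens when one endpoint moves. We use truncated depths, and small modifications of them, to certify that stars are shortest trees.

The following certificate is in the spirit of the paired calibrations of Lawlor and Morgan [8] and the simplex embeddings of Chakrabarty, Devanur and Vazirani [4].

**Lemma 7.** Let $\psi_1,\dots,\psi_m$ be real functions on a finite-dimensional normed space. Suppose that the space is covered by finitely many closed polyhedral cones such that, on each cone:

- every $\psi_i$ agrees with a linear functional $f_i$;
- $\|\sum_{i\in J}f_i\|_*\le1$ for every $J\subset\{1,\dots,m\}$.

Then every tree whose vertices include $u_0,u_1,\dots,u_m$ has length at least
$$\sum_{i=1}^m\big(\psi_i(u_i)-\psi_i(u_0)\big).$$

*Proof.* If $x$ and $y$ lie in the same cone, taking $J=\{i:f_i(y-x)>0\}$ gives

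$$\sum_i\big(\psi_i(y)-\psi_i(x)\big)^+\le\|y-x\|. \tag{8}$$

Subdividing the segment from $x$ to $y$ extends (8) to all $x,y$.

Orient the tree away from $u_0$. Following the path from $u_0$ to $u_i$ shows that

$$\psi_i(u_i)-\psi_i(u_0)\le\sum_{\text{edges }x\to y}\big(\psi_i(y)-\psi_i(x)\big)^+.$$

Sum over $i$ and apply (8). ∎

### Proof of Theorem 2

Let $d\in\{2,3\}$ and $N=2d+1$. We use the $2d$-dimensional space

$$X=\mathbb R^N/\mathbb R(1,\dots,1),\qquad\|x\|=\max_ax_a-\min_ax_a,$$

which Swanepoel [13] used to obtain terminals of large degree. Every functional $x_a-x_b$ has dual norm at most 1. The indicator vectors $\mathbf 1_A$ of the nonempty proper subsets of $\{1,\dots,N\}$ are distinct unit vectors.

Fix a $d$-element set $W$. Let $\mathcal F$ consist of all $d$-element sets, together with all $(d+1)$-element sets that do not contain $W$. Then

$$|\mathcal F|=2\binom{2d+1}{d}-(d+1),$$

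which is $17$ for $d=2$ and $66$ for $d=3$.

Take the points $\mathbf 1_A$, $A\in\mathcal F$, as terminals. The star joining them to the origin has length $|\mathcal F|$, and its centre is a Steiner point of degree $|\mathcal F|$. It remains to show that no shorter tree exists.

For $A\in\mathcal F$ put

$$D_A(x)=\Big(\min_{a\in A}x_a-\max_{b\notin A}x_b\Big)^+.$$

Then $D_A(\mathbf 1_A)=1$, and $D_A(\mathbf 1_B)=0$ for $B\in\mathcal F\setminus\{A\}$. Fix $A_0\in\mathcal F\setminus\{W\}$ and define

$$\psi_{A_0}=D_{A_0}-D_W,\qquad\psi_A=D_A\quad(A\in\mathcal F\setminus\{W,A_0\}).$$

We check the hypothesis of Lemma 7 on each cone $x_{\pi(1)}\ge\dots\ge x_{\pi(N)}$, where $\pi$ is a permutation. On this cone, $D_A$ vanishes unless $A$ is one of

$$P=\{\pi(1),\dots,\pi(d)\},\qquad P'=P\cup\{\pi(d+1)\}.$$

- If $P=W$, then $P'\notin\mathcal F$. The only nonzero function is $\psi_{A_0}=x_{\pi(d+1)}-x_{\pi(d)}$.
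- If $P\ne W$, then $D_W=0$. The only nonzero functions are $\psi_P=x_{\pi(d)}-x_{\pi(d+1)}$ and, when $P'\in\mathcal F$, $\psi_{P'}=x_{\pi(d+1)}-x_{\pi(d+2)}$. Their sum is $x_{\pi(d)}-x_{\pi(d+2)}$.

In both cases every subset sum has dual norm at most 1.

Apply Lemma 7 with $u_0=\mathbf 1_W$. The index $A_0$ contributes 2, and each of the other $|\mathcal F|-2$ indices contributes 1. Every tree on these terminals therefore has length at least $|\mathcal F|$. ∎

### Proof of Theorem 3

**Lower bound.** On $\mathbb R^{n-1}\times\mathbb R$ use the unconditional norm

$$\|(z,t)\|=\max\{\|z\|_\infty,\ |t|+\tfrac12\|z\|_\infty\}.$$

Take as terminals the origin and the $2^n+2$ unit vectors

$$u_{\sigma,\pm}=(\sigma,\pm\tfrac12)\quad(\sigma\in\{-1,1\}^{n-1}),\qquad u_\pm=(0,\pm1).$$

Put $\mu_\sigma(z)=\min_i\sigma_iz_i$ and $\mu(z)=\min_i|z_i|$. Define

$$\psi_{\sigma,\pm}=\big(\min\{\mu_\sigma,\ \tfrac12\mu_\sigma\pm t\}\big)^+,\qquad\psi_\pm=\big(\pm t-\tfrac12\mu\big)^+.$$

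Each function vanishes at the origin and equals 1 at its own terminal.

Fix $\sigma$ and $j$, and consider the cone on which $\sigma_iz_i\ge\sigma_jz_j\ge0$ for all $i$. There $\mu=\mu_\sigma=\sigma_jz_j$, and $\psi_{\omega,\pm}=0$ for $\omega\ne\sigma$. Split this cone into three parts:

| Part | Nonzero functions | Their sum |
|---|---|---|
| $t\ge\mu/2$ | $\mu$ and $t-\mu/2$ | $t+\mu/2$ |
| $-\mu/2\le t\le\mu/2$ | $\mu/2+t$ and $\mu/2-t$ | $\mu$ |
| $t\le-\mu/2$ | $\mu$ and $-t-\mu/2$ | $-t+\mu/2$ |

Every functional in the table has dual norm at most 1. Lemma 7, with $u_0=0$, shows that the star centred at the origin is shortest. Its centre has degree $2^n+2$.

**Upper bound.** We combine Swanepoel's local modification of a tree [12] with a volume estimate in the style of Danzer and Grünbaum [6].

Let $K$ be the unit ball. Suppose that the origin is a vertex of degree $m$ in a Steiner minimal tree, with neighbours $a_iu_i$, where $a_i>0$ and $\|u_i\|=1$.

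Given $x$, let $J=\{i:\varphi_{u_i}(x)>0\}$. Detach the edges indexed by $J$ from the origin, attach them to $tx$, and add the edge from $0$ to $tx$. The resulting network still connects the terminals, so it is no shorter. Letting $t\downarrow0$ and using (7), we obtain

$$\sum_{i=1}^m\varphi_{u_i}(x)^+\le\|x\|\qquad\text{for all }x. \tag{9}$$

For a unit vector $u$ and $0\le\tau\le1$, the set

$$\frac{1+\tau}2\,u+\frac{1-\tau}2\,K$$

lies in $K$, and $\varphi_u\ge\tau$ on it. Hence

$$\int_K\varphi_u(x)^+\,dx\ge\operatorname{vol}(K)\int_0^1\Big(\frac{1-\tau}2\Big)^nd\tau=\frac{\operatorname{vol}(K)}{(n+1)2^n}.$$

Since $\int_K\|x\|\,dx=\frac n{n+1}\operatorname{vol}(K)$, integrating (9) over $K$ gives $m\le n2^n$. ∎
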